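\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\cqfd}{\hfill$\Box$}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bs}{\backslash}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\wh}[1]{{\widehat{#1}}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\SL}{\operatorname{SL}}

\title{A short proof of the logarithm law\\
for strong unstable foliations\\ in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Athreya and Paulin expressed the logarithmic growth rate of a strong
unstable leaf, in a noncompact geometrically finite quotient of a
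proper $\CAT(-1)$ space, in terms of the linear escape rate of the
associated geodesic ray. We give a short proof of their formula in
full generality. Its main step consists of two triangle inequalities
for Busemann functions, and it uses nothing about geometrically finite
groups beyond their definition.
\end{abstract}

\section{Introduction}

Sullivan's logarithm law \cite{Sul} tells how far a typical geodesic
of a finite volume hyperbolic manifold travels into the cusps. For
horospheres, there are laws which hold leaf by leaf. Athreya-Margulis
\cite{AM1} found one on the modular surface, and Athreya
\cite[Theo.~2.8]{Ath} on all cusped hyperbolic surfaces of finite
area, using the linear action of $\SL_2(\RR)$ on the plane. For
nonuniform irreducible lattices in semisimple Lie groups,
Athreya-Margulis \cite[Theo.~2.1]{AM2} gave an upper and a lower
bound, which agree when the diagonal orbit escapes sublinearly. The
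exact formula in variable negative curvature is due to Athreya-Paulin
\cite{AP}. The purpose of this note is to give it a simpler proof.

\medskip
Let $M$ be a complete, noncompact, geometrically finite Riemannian
manifold with curvature at most $-1$, and let $\pi:X\ra M$ be a
universal cover. A unit tangent vector $v$ of $X$ defines a geodesic
line $t\mapsto v_t$. Let $\Theta_v(s)$ be the supremum of
$d(\pi(w_0),\pi(v_0))$ as $w$ ranges over the ball with center $v$ and
radius $s$ in the strong unstable leaf of $v$, for Hamenst\"adt's
distance (see Section \ref{sec:back}). Here is a special case of the
result.

\begin{theo}[Athreya-Paulin]\label{theo:intro}
If $\pi(v_{-t})$ returns to some compact subset of $M$ for arbitrarily
large $t$, then
$$
\limsup_{s\ra+\infty}\;\frac{\Theta_v(s)}{\log s}\;=\;
1+\limsup_{t\ra+\infty}\;\frac{d(\pi(v_{-t}),\pi(v_0))}{t}\;.
$$
\end{theo}

We prove the general statement \cite[Theo.~7]{AP}, for all proper
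$\CAT(-1)$ spaces and all slowly increasing gauges, as Theorem
\ref{theo:main}. Its variant for a chosen set of cusps
\cite[Theo.~11]{AP} is Theorem \ref{theo:cusps}. (Numbers and comments
refer to the arXiv version of \cite{AP}.) We make explicit two
assumptions which are tacit there: the quotient is noncompact, and the
chosen set of cusps is nonempty. Nothing is lost, since otherwise the
left hand side of the formula is zero and its right hand side is
positive.

The proof in \cite{AP} starts from the decomposition of the convex
core into a compact part and cusps. For each cuspidal horoball, it
locates the times at which the geodesic enters, culminates and exits.
It then estimates both sides of the formula, from above and from
below, in terms of these times. This takes six lemmas and a
penetration estimate from \cite{PP1}.

Our observation is that the excursions need not be located. Take
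\emph{any} time $t>0$ and \emph{any} Busemann function $b$, increasing
towards its center, and let $w$ be the element of the leaf which
points to this center. Define $T$ by
$$
2T-b(w_0)=t-b(v_{-t})\;.
$$
One triangle inequality gives $T\geq t$, and another one shows that
$w$ is within distance $e^T$ of $v$, with no error term (Proposition
\ref{prop:key}). This yields the lower bound in Theorem
\ref{theo:intro}, because on the convex hull of the limit set, the
distance to an orbit is a supremum of Busemann functions up to a
bounded error. We derive what we need of this last fact directly from
the definition of geometrical finiteness (Lemma \ref{lem:envelope}).
Thus the cusp decomposition is not used, and groups without parabolic
elements need no separate treatment.

\medskip
Several ingredients come from earlier work. The upper bound is the
argument of \cite{AM2}, transposed to $\CAT(-1)$ spaces. Testing the
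leaf at the vector which points to a cusp is the idea of \cite{AP}.
In dimension $2$, it is the remark of \cite[Prop.~3.1]{AM1} and
\cite{Ath} that the vector $(x,y-sx)$ is shortest when $s=y/x$, and
Proposition \ref{prop:key}~(2) may be seen as a metric substitute for
this piece of linear algebra. Lemma \ref{lem:contract} is a standard
comparison (compare \cite[\S 2]{PP2}). Lemma \ref{lem:envelope} is a
form of the classical description of the ends of a Dirichlet domain,
and its proof follows ideas going back to Beardon-Maskit \cite{BM}
(see also \cite{Bow} and \cite[\S 12.4]{DSU}).

\section{Background on $\CAT(-1)$ geometry}
\label{sec:back}

The elementary facts recalled here may be found in \cite{BH} and, for
ideal triangles, in \cite[\S 4.4]{DSU}.

Let $X$ be a proper $\CAT(-1)$ space, compactified by its boundary at
infinity $\partial_\infty X$. Two distinct points
$\xi,\eta\in\partial_\infty X$ are joined by a unique geodesic line
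$]\xi,\eta[\,$, which depends continuously on them. Geodesic
triangles, with ideal vertices allowed, satisfy the comparison
inequality with the real hyperbolic plane. In particular, they are
\emph{$\delta$-slim} for a universal constant $\delta$: each side lies
in the $\delta$-neighborhood of the union of the other two.

A \emph{height function} centered at $p\in\partial_\infty X$ is a map
$b:X\ra\RR$ such that, for all $x,x'\in X$,
\begin{equation}\label{eq:height}
b(x)-b(x')=\lim_{y\in X,\;y\ra p}\;d(y,x')-d(y,x)\;.
\end{equation}
This is a Busemann function with its sign reversed. For each $p$, it
exists and is unique up to an additive constant. It is $1$-Lipschitz,
and it increases with unit speed along every geodesic ending at $p$.
Its level sets are the horospheres centered at $p$.

\medskip
Let $T^1X$ be the set of isometric maps $v:t\mapsto v_t$ from $\RR$ to
$X$, and let $v_\pm\in\partial_\infty X$ be the endpoints of $v$. The
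\emph{strong unstable leaf} $W^{su}(v)$ consists of the $w\in T^1X$
such that $d(v_{-s},w_{-s})\ra 0$ as $s\ra+\infty$. For every
$p\in\partial_\infty X-\{v_-\}$, it contains an element $w$ with
$w_+=p$. \emph{Hamenst\"adt's distance} between two elements of a leaf
is\footnote{In \cite[\S 2]{AP}, this formula is misprinted with
negative times. The proofs there use the one given here.}
$$
d^{su}(v,w)=\lim_{s\ra+\infty}e^{\frac12 d(v_s,\,w_s)-s}\;.
$$
We write $B^{su}(v,r)$ for its closed balls. Open balls would give the
same upper limits in all that follows.

\begin{lemm}\label{lem:contract}
If $w\in W^{su}(v)$ and $t\geq 0$, then
$d(v_{-t},w_{-t})\leq e^{-t}\,d^{su}(v,w)$.
\end{lemm}

\dem For $s>0$, the points $v_s$ and $w_s$ lie on a common horosphere
centered at $v_-$. Hence $(v_-,v_s,w_s)$ has comparison triangle
$(\infty,\,ie^{-s},\,a+ie^{-s})$ in the upper halfplane, where
$$
a=2e^{-s}\sinh\big(\tfrac12\,d(v_s,w_s)\big)\leq
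e^{\frac12 d(v_s,\,w_s)-s}\;.
$$
The comparison points of $v_{-t}$ and $w_{-t}$ are $ie^t$ and
$a+ie^t$, which are at distance at most $a\,e^{-t}$. Let $s$ tend to
$+\infty$. \cqfd

\medskip
Let $\Ga$ be a discrete group of isometries of $X$, with limit set
$\Lambda\Ga$, and let $x_0\in X$. A point $p\in\partial_\infty X$ is
a \emph{conical} limit point if $d(\,\cdot\,,\Ga x_0)$ does not tend
to $+\infty$ along the geodesic rays ending at $p$. The group $\Ga$ is
\emph{geometrically finite} if $\Lambda\Ga$ has at least three points
and if every nonconical $p\in\Lambda\Ga$ is a \emph{bounded parabolic}
point. This means that its stabilizer $\Ga_p$ contains a parabolic
element and acts properly on $\Lambda\Ga-\{p\}$, with compact
quotient. Only this compactness will be used.

Let $Y$ be the union of the geodesic lines with both endpoints in
$\Lambda\Ga$, a $\Ga$-invariant subset of $X$. By slimness, every
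point of $Y$ is within distance $\delta$ of a ray from $x_0$ to a
point of the closed set $\Lambda\Ga$. Hence the accumulation points of
$Y$ in $\partial_\infty X$ belong to $\Lambda\Ga$.

\section{Heights along horospheres}
\label{sec:heights}

No group is involved in this section. For every $v\in T^1X$ and every
$1$-Lipschitz map $f:X\ra\RR$, let
$$
\Theta^f_v(s)=\sup_{w\in B^{su}(v,\,s)}f(w_0)\;.
$$

\begin{prop}\label{prop:key}
Assume that $f(v_0)=0$, and let $t>0$.

\smallskip\noindent
(1) We have $\Theta_v^f(e^t)\leq t+f(v_{-t})+1$.

\smallskip\noindent
(2) For every height function $b\leq f$ which is not centered at
$v_-$, there exists $T\geq t$ such that
$$
\frac{\Theta_v^f(e^T)}{T}\;\geq\;1+\frac{b(v_{-t})}{t}\;.
$$
\end{prop}

\dem (1) If $w\in B^{su}(v,e^t)$, then $d(w_0,v_{-t})\leq
t+d(w_{-t},v_{-t})\leq t+1$ by Lemma \ref{lem:contract}.

\medskip
(2) Let $w\in W^{su}(v)$ be such that $w_+$ is the center of $b$, and
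define $T$ by
$$
2T-b(w_0)=t-b(v_{-t})\;.
$$
For every $s\geq t$, since $b(w_{-s})=b(w_0)-s$, we have
$$
b(v_{-t})\leq b(w_{-s})+d(w_{-s},v_{-s})+d(v_{-s},v_{-t})
=b(w_0)-t+d(w_{-s},v_{-s})\;.
$$
Letting $s\ra+\infty$ gives $T\geq t$. Next, since
$d(v_s,w_s)\leq (s+t)+d(v_{-t},w_s)$, we have
$$
d(v_s,w_s)-2s\;\leq\; t+d(w_s,v_{-t})-d(w_s,w_0)\;.
$$
By Equation \eqref{eq:height}, the right hand side tends to
$t+b(w_0)-b(v_{-t})=2T$, so that $d^{su}(v,w)\leq e^T$. Finally, as
$b(v_{-t})\leq f(v_{-t})\leq t\leq T$, we obtain
$$
\frac{\Theta_v^f(e^T)}{T}\geq\frac{b(w_0)}{T}
=2-\frac{t-b(v_{-t})}{T}\geq 2-\frac{t-b(v_{-t})}{t}
=1+\frac{b(v_{-t})}{t}\;.\;\;\;\Box
$$

\section{Logarithm laws for horospheres}
\label{sec:laws}

Let $\Ga$ be a discrete group of isometries of a proper $\CAT(-1)$
space $X$ such that $\Ga\bs X$ is noncompact. The distance in
$\Ga\bs X$ between the images of $x$ and $y$ is $d(x,\Ga y)$. For
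$v\in T^1X$, let
$$
\Theta_v(s)=\sup_{w\in B^{su}(v,\,s)}d(w_0,\Ga v_0)\;.
$$
Fix a map $\psi:\;]0,+\infty[\;\ra\;]0,+\infty[$ such that
$\frac{t}{\psi(t)}$ has a limit $a_\psi\in\;]0,+\infty]$ as
$t\ra+\infty$. The slowly increasing maps of \cite{AP} have this
property, since for them this ratio is eventually nondecreasing.

\begin{theo}[Athreya-Paulin]\label{theo:main}
If $\Ga$ is geometrically finite and $v_-$ is a conical limit point,
then
$$
\limsup_{s\ra+\infty}\;\frac{\Theta_v(s)}{\psi(\log s)}\;=\;
a_\psi+\limsup_{t\ra+\infty}\;\frac{d(v_{-t},\Ga v_0)}{\psi(t)}\;.
$$
\end{theo}

\dem Let $f:X\ra\RR$ be a $\Ga$-invariant $1$-Lipschitz map lying
above at least one height function, and let $\wh f$ be the supremum of
all the height functions $b\leq f$. Then $\wh f\leq f$, and $\wh f$ is
again $\Ga$-invariant and $1$-Lipschitz.

The center of a height function $b\leq f$ is never conical. Indeed,
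$b$ tends to $+\infty$ along a ray to its center, and $b\leq f\leq
f(v_0)+d(\,\cdot\,,\Ga v_0)$. Hence Proposition \ref{prop:key} applies
to every such $b$, and gives
\begin{equation}\label{eq:sandwich}
1+\limsup_{t\ra+\infty}\frac{\wh f(v_{-t})}{t}\;\leq\;
\limsup_{s\ra+\infty}\frac{\Theta^f_v(s)}{\log s}\;\leq\;
1+\limsup_{t\ra+\infty}\frac{f(v_{-t})}{t}\;.
\end{equation}
(Adding a constant to $f$ changes none of these three terms, so the
normalization $f(v_0)=0$ is harmless.) We will take for $f$ the map
$D=d(\,\cdot\,,\Ga v_0)$. Geometrical finiteness enters through the
second claim below.

\begin{lemm}\label{lem:envelope}
There exists a height function $b\leq D$. If $\Ga$ is geometrically
finite, then $D-\wh D$ is bounded on $Y$.
\end{lemm}

\dem Since $\Ga\bs X$ is noncompact, there is a sequence $(x_n)$ in
$X$ with $D(x_n)\ra+\infty$. After moving each $x_n$ by an element of
$\Ga$ and extracting a subsequence, we have $D(x_n)=d(x_n,v_0)$ and
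$x_n\ra p\in\partial_\infty X$. The height function $b$ centered at
$p$ and vanishing at $v_0$ satisfies, for every $x\in X$,
\begin{equation}\label{eq:limit}
b(x)=\lim_{n\ra+\infty}D(x_n)-d(x_n,x)\;\leq\;D(x)\;.
\end{equation}
This proves the first claim.

Suppose that the second one fails, and choose $x_n\in Y$ with
$(D-\wh D)(x_n)\ra+\infty$. As $D-\wh D$ is $\Ga$-invariant and
Lipschitz, we have $D(x_n)\ra+\infty$, and we may construct $p$ and
$b$ as above from this sequence. Since $b\leq\wh D$, we have
$D(x_n)-b(x_n)\ra+\infty$. We also have $D(x_n)+b(x_n)\ra+\infty$,
because for every $x\in X$, by Equation \eqref{eq:limit},
$$
D(x_n)+b(x_n)\;\geq\;D(x_n)-d(x_n,x)+b(x)\;\longrightarrow\;2\,b(x)\;,
$$
and $b$ takes arbitrarily large values. Thus $D-|b|$ is not bounded
from above on $Y$.

Now $p$ belongs to $\Lambda\Ga$ since $x_n\in Y$, and is not conical
since $b\leq D$. Hence $\Ga_p\bs(\Lambda\Ga-\{p\})$ is compact. The
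group $\Ga_p$ preserves $b$, because $\ga\mapsto b\circ\ga-b=b(\ga
v_0)$ is a morphism from $\Ga_p$ to $\RR$ with nonpositive values. For
$\eta\in\Lambda\Ga-\{p\}$, let $z_\eta$ be the point of $]\eta,p[$
where $b$ vanishes. The map $\eta\mapsto D(z_\eta)$ is continuous and
$\Ga_p$-invariant, hence bounded by some $c$. For every
$x\in\;]\eta,p[\,$, we get
$$
D(x)\leq d(x,z_\eta)+c=|b(x)|+c\;.
$$
By slimness, every point of $Y$ is within distance $\delta$ of one of
the lines $]\eta,p[\,$. Therefore $D-|b|\leq c+2\delta$ on $Y$, a
contradiction. \cqfd

\medskip
Let $u\in W^{su}(v)$ be such that $u_+\in\Lambda\Ga$. Then $u_{-t}\in
Y$ and $d(u_{-t},v_{-t})\ra0$, so that $(D-\wh D)(v_{-t})$ stays
bounded as $t\ra+\infty$. The outer terms of Equation
\eqref{eq:sandwich} are hence equal for $f=D$, and
$$
\limsup_{t\ra+\infty}\frac{\Theta_v(e^t)}{t}=
1+\limsup_{t\ra+\infty}\frac{D(v_{-t})}{t}\;\geq\;1\;.
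$$
If $a_\psi$ is finite, multiplying by $a_\psi$ gives Theorem
\ref{theo:main}. If $a_\psi=+\infty$, the above lower bound by $1$
shows that both sides in Theorem \ref{theo:main} are infinite. \cqfd

\medskip
Equation \eqref{eq:sandwich} also handles a chosen set of cusps. Let
$E$ be a nonempty $\Ga$-invariant set of parabolic fixed points. For
$p\in E$, let $b_p$ be a height function centered at $p$, such that
the horoballs $\{b_p\geq0\}$ are pairwise disjoint and permuted by
$\Ga$. The depth in these horoballs is the $\Ga$-invariant
$1$-Lipschitz map
$$
\beta_E=\max\big\{0,\;\sup_{p\in E}b_p\big\}\;.
$$

\begin{theo}[Athreya-Paulin]\label{theo:cusps}
If $v_-$ is a conical limit point, then
$$
\limsup_{s\ra+\infty}\;\frac{\Theta^{\beta_E}_v(s)}{\psi(\log s)}\;=\;
a_\psi+\limsup_{t\ra+\infty}\;\frac{\beta_E(v_{-t})}{\psi(t)}\;.
$$
\end{theo}

\dem For $f=\beta_E$, we have $\sup_{p\in E}b_p\leq\wh f\leq f$, hence
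$f=\max\{0,\wh f\,\}$. Since $v_-$ is conical, $\wh f(v_{-t})$ is
bounded along some sequence of times tending to $+\infty$, so that
$\limsup_{t\ra+\infty}\wh f(v_{-t})/t\geq0$. The outer terms of
Equation \eqref{eq:sandwich} are therefore equal, and we pass to a
general $\psi$ as before. \cqfd

\medskip
\rem These laws are also stated in \cite{AP} with left hand side
$$
L=\limsup_{w\in W^{su}(v)}\;\frac{f(w_0)}{\psi(\log d^{su}(v,w))}\;,
$$
where $f=D$ or $f=\beta_E$, and $w$ leaves every compact subset of the
leaf. This is the same number. Indeed, we have $d(v_0,w_0)\leq
d^{su}(v,w)\leq e^{\frac12d(v_0,w_0)}$, so by Ascoli's theorem the
condition on $w$ means that $d^{su}(v,w)\ra+\infty$. As before, it
suffices to consider $\psi(t)=t$. Clearly
$L\leq\limsup_{s\ra+\infty}\Theta^f_v(s)/\log s$. Conversely, if
$\lambda>L$, then $f(w_0)\leq\lambda\log d^{su}(v,w)$ outside some
ball of the leaf, and $f(w_0)$ is bounded on this ball. Hence
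$\Theta^f_v(s)\leq\lambda\log s$ for $s$ large enough.

\medskip
Neither Equation \eqref{eq:sandwich} nor the first claim of Lemma
\ref{lem:envelope} requires $\Ga$ to be geometrically finite. This
gives an almost sure law, to be compared with \cite[Coro.~12]{AP} and
\cite{AM2}, without appealing to a logarithm law for the geodesic flow
$(\phi_t)_{t\in\RR}$, where $(\phi_tv)_s=v_{s+t}$.

\begin{coro}
Let $\Ga$ be any discrete group of isometries of $X$ with noncompact
quotient, and let $m$ be a Borel probability measure on $\Ga\bs T^1X$
which is invariant under the geodesic flow. For $m$-almost every
$\Ga v$, we have
$$
\limsup_{s\ra+\infty}\;\frac{\Theta_v(s)}{\psi(\log s)}=a_\psi\;.
$$
\end{coro}

\dem Fix $x_0\in X$ and let $F(v)=d(v_0,\Ga x_0)$. By Poincar\'e's
recurrence theorem, for almost every $\Ga v$, the sequence
$(F(\phi_{-n}v))_{n\geq0}$ has a bounded subsequence, so that $v_-$ is
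conical. By Birkhoff's ergodic theorem applied to the bounded map
$F\circ\phi_{-1}-F$, the ratio $F(\phi_{-n}v)/n$ converges almost
everywhere, and its limit can only be $0$. Since $|\wh D|\leq
D+|\wh D(v_0)|$, both outer terms of Equation \eqref{eq:sandwich} for
$f=D$ are then equal to $1$, and we conclude as before. \cqfd

\end{document}
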